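\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PRF}{\noindent{\bf Proof.} }
\newcommand{\BX}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large Manin matrices and Gaussian elimination.}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Abstract}
\medskip

Chervov and Falqui extended four theorems of linear algebra to Manin
matrices: the inversion theorem (the inverse of a Manin matrix is Manin),
Schur's theorem on block matrices, the Cayley--Hamilton theorem and the
Newton identities. We obtain all four from one step of Gaussian elimination
in the Grassmann algebra. The inversion theorem, previously derived from
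formulas for complementary minors, needs no argument of its own: it is the
elimination step for a matrix bordered by constants.

We also determine exactly when this theorem holds. The inverse of a Manin
matrix $M$ is Manin if and only if $\det M$ is invertible. The original
proof uses this condition tacitly. It is automatic over domains and
Noetherian rings, and a $2\times2$ example shows that over arbitrary rings it
cannot be omitted.

\tableofcontents

\section{Introduction and summary}

Little of the theory of determinants survives when the entries of a matrix
cease to commute. A remarkable exception is a class of matrices introduced by
Yu.~Manin \cite{Ma88}. A.~Chervov and G.~Falqui \cite{CF07} recognized that
this class contains the matrices $\partial_z-L(z)$ and $T(z)e^{-\partial_z}$
behind Talalaev's quantum spectral curve \cite{Ta04}, and developed its
linear algebra. The purpose of this paper is to give a simpler proof of their
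results.

Throughout, $\R$ is an associative algebra with unit over $\CC$, or over any
field of characteristic different from $2$.

\begin{Def}
A rectangular matrix $M$ over $\R$ is a {\em Manin matrix} if the elements
\[
\Delta^{ik}_{jl}(M)=[M_{ij},M_{kl}]-[M_{kj},M_{il}]
\]
vanish for all $i,j,k,l$. (For $j=l$ this says that the entries of each
column commute.)
\end{Def}

We write $\det$ for the column determinant, and call $d\in\R$
{\em left cancellable} if $dx=0$ implies $x=0$. Theorems 1--4 below are
numbered as in \cite{CF07}. For a square Manin matrix $M$ they give the
following.
\begin{itemize}
\item Section \ref{inv}: if $M$ is invertible, then $\det M\det(M^{-1})=1$,
and $M^{-1}$ is Manin exactly when $\det M$ is left cancellable,
equivalently, invertible.
\item Section \ref{schur}: if
$M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $A$
invertible, then $\det M=\det A\det(D-CA^{-1}B)$, and $D-CA^{-1}B$ is Manin
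when $\det A$ is left cancellable. The same holds with the roles of $A$ and
$D$ exchanged.
\item Section \ref{spec}: the Cayley--Hamilton theorem and the Newton
identities.
\end{itemize}
All the work is contained in Proposition \ref{elim}.

\paragraph{The condition on the determinant.}
In \cite[Theorem 1]{CF07}, and again in \cite{CFR09}, the inversion theorem
is stated assuming only that $M$ has a two-sided inverse. The proof in
\cite{CF07}, however, uses $(\det M)^{-1}$. Later versions assume that the
determinant is invertible (see e.g.\ \cite{JLZ23}), and
\cite[Remark 4.3]{CFRS14} asks whether its left invertibility follows from
the invertibility of $M$. It does not. We show in the Appendix that
{\em with no condition on the determinant the inversion theorem is false},
and so is the Manin property of Schur complements. Since our condition is
necessary and sufficient, Theorem \ref{T1} proves the original statement in
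every case in which it is true. The block determinant formulas and Theorems
\ref{T3}, \ref{T4} need no additional condition.

\paragraph{Earlier proofs.}
The known proofs of the general inversion theorem first express the minors of
$M^{-1}$ through complementary minors of $M$. In \cite{CF07} this is done for
$2\times2$ minors, from Cramer's rule and an argument of Babelon and Talon
\cite{BT02}; see \cite{CFR09} for a detailed account. In \cite{CFRS14}
Jacobi's ratio theorem is derived from the Laplace expansion. The shortest
version known to us is that of Jing, Liu and Zhang \cite{JLZ23}, who derive
Jacobi's theorem from an identity for the antisymmetrizer. For power series
with constant term $1$ there are also combinatorial arguments of Konvalinka
\cite{Ko07} and an inductive proof of Molev and Ragoucy \cite{MR09}.

In \cite{CF07} the Manin property of Schur complements is then deduced from
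the inversion theorem, while the block determinant formula requires a
separate lemma on column operations. Our observation is that
{\em the column operations alone suffice}. Applied to products of any length,
and not only to the full determinant, they show directly that a Schur
complement is Manin; and $M^{-1}$ is a Schur complement. The whole passage
through complementary minors is thereby removed.

\paragraph{Remarks.}
1) The description of Manin matrices by Grassmann variables is Manin's. The
invariance of the determinant under block column operations is
\cite[Lemma 6]{CF07}, proved in \cite{CFR09}. The bordered matrix of Section
\ref{inv} occurs, up to a sign, in \cite[Corollary 2]{CFR09}, where it serves
to compute $\det(M^{-1})$ after the inversion theorem has been established.\\
2) Once formula (\ref{res}) is available, the arguments of Section \ref{spec}
are the classical ones, as in \cite{CF07}. We include them for
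completeness.\\
3) The proofs of Theorems 1--4 quote no outside results. The Appendix uses
Bergman's diamond lemma.

\section{Manin matrices and Grassmann variables}

Let $M$ be any $m\times n$ matrix over $\R$, and let $\psi_1,\dots,\psi_m$ be
Grassmann variables commuting with $\R$. We call
$\theta_j=\sum_i\psi_iM_{ij}$ the {\em form} of the $j$-th column.
Multiplying out gives
\begin{equation}\label{anti}
\theta_j\theta_l+\theta_l\theta_j=\sum_{i<k}\psi_i\psi_k\,\Delta^{ik}_{jl}(M).
\end{equation}
So $M$ is Manin if and only if its column forms anticommute (which includes
$\theta_j^2=0$).

\subsection{The determinant and elementary properties}\label{elem}

\begin{Def}
For any $n\times n$ matrix $M$ we put
\[
\det M=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,
M_{\pi(1),1}\cdots M_{\pi(n),n}.
\]
Equivalently,
\begin{equation}\label{det}
\theta_1\cdots\theta_n=\psi_1\cdots\psi_n\det M .
\end{equation}
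\end{Def}

We shall use three simple facts.
\begin{enumerate}
\item A Manin matrix stays Manin if we pass to a submatrix, permute rows or
columns, change its sign, or add central elements to its entries. This is
clear from the definition.
\item A Manin matrix stays Manin if we adjoin a row or a column of central
elements. Indeed, in each new $\Delta^{ik}_{jl}$ both commutators contain a
central entry.
\item Permuting the rows or the columns of a square Manin matrix multiplies
its determinant by the sign of the permutation. This follows from
(\ref{det}), since the $\psi_i$ anticommute and so do the $\theta_j$.
\end{enumerate}

\section{Algebraic properties}

\subsection{The elimination step}

\begin{Prop}\label{elim}
Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a Manin
matrix whose block $A$ is square. Suppose that $AX=B$ for some matrix $X$
over $\R$, and put $S=D-CX$. Then:
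\begin{itemize}
\item[\rm(a)] $\det M=\det A\,\det S$, if $M$ is square;
\item[\rm(b)] $\det A\cdot\Delta^{ik}_{jl}(S)=0$ for all $i,j,k,l$. In
particular, $S$ is Manin if $\det A$ is left cancellable.
\end{itemize}
\end{Prop}

\PRF Let $A$ have size $r$. Denote by $\theta_j$, $\xi_l$, $\sigma_l$ the
column forms of
\[
\begin{pmatrix}A\\C\end{pmatrix},\qquad
\begin{pmatrix}B\\D\end{pmatrix},\qquad
\begin{pmatrix}0\\S\end{pmatrix}
=\begin{pmatrix}B\\D\end{pmatrix}-\begin{pmatrix}A\\C\end{pmatrix}X,
\]
so that $\sigma_l=\xi_l-\sum_j\theta_jX_{jl}$. Put
$\Theta=\theta_1\cdots\theta_r$. The column forms of $M$ anticommute and
$\Theta$ already contains $\theta_j$, so
$\Theta\,\xi_{l_1}\cdots\xi_{l_{p-1}}\theta_j=0$. Hence the last factor of
$\Theta\,\xi_{l_1}\cdots\xi_{l_p}$ may be replaced by $\sigma_{l_p}$.
Repeating this from right to left, we get, for any list of indices,
\begin{equation}\label{key}
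\Theta\,\xi_{l_1}\cdots\xi_{l_p}=\Theta\,\sigma_{l_1}\cdots\sigma_{l_p}.
\end{equation}
The $\sigma_l$ do not involve $\psi_1,\dots,\psi_r$. So the terms on the
right that contain all of $\psi_1,\dots,\psi_r$ add up to
$\psi_1\cdots\psi_r\det A\cdot\sigma_{l_1}\cdots\sigma_{l_p}$.

Taking all the $\xi_l$ in their natural order and using (\ref{det}), we
obtain (a). Taking two of them, we obtain
\[
\Theta(\sigma_j\sigma_l+\sigma_l\sigma_j)=\Theta(\xi_j\xi_l+\xi_l\xi_j)=0.
\]
Hence $\det A\cdot(\sigma_j\sigma_l+\sigma_l\sigma_j)=0$, which is (b) by
(\ref{anti}). \BX

The entries of $X$ are never moved past other elements of $\R$, which is why
nothing has to be assumed about them.

\begin{Ex}\rm
For $1\times1$ blocks $a,b,c,d$ with $b=ax$, part (a) reads
$ad-cb=ad-cax=a(d-cx)$, where we used $ca=ac$.
\end{Ex}

\subsection{The inverse matrix}\label{inv}

\begin{Th}\label{T1}
Let $M$ be an $n\times n$ Manin matrix with a two-sided inverse $N$. Then
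$\det M\det N=1$, and the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $N$ is a Manin matrix;
\item[\rm(ii)] $\det M$ is invertible, with inverse $\det N$;
\item[\rm(iii)] $\det M$ is left cancellable.
\end{itemize}
In particular, $N$ is always Manin if $xy=1$ implies $yx=1$ in $\R$.
\end{Th}

\PRF The $2n\times2n$ matrix
\[
\begin{pmatrix}M&-1\\1&0\end{pmatrix}
\]
is Manin by fact 2 of Section \ref{elem}. Its determinant has a single
nonzero term, equal to $(-1)^n(-1)^n=1$. Apply Proposition \ref{elim} with
$X=-N$, so that $S=N$. Part (a) gives $\det M\det N=1$, and part (b) gives
(iii)$\Rightarrow$(i).

If $N$ is Manin, we may exchange $M$ and $N$ and get $\det N\det M=1$. Thus
(i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. \BX

\begin{Rem}\rm
The implication $xy=1\Rightarrow yx=1$ holds in every domain and in every
left or right Noetherian ring. This covers enveloping algebras, Weyl
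algebras, Yangians and skew fields. Over an arbitrary $\R$, condition (iii)
holds for $1-tM$, $t-M$, $\partial_z-L(z)$ and $1-T(z)e^{-\partial_z}$ in the
usual rings of formal series, because their determinants have leading
coefficient $1$.
\end{Rem}

\subsubsection{Application. Commuting Hamiltonians}

The next statement contains the theorem of Enriquez--Rubtsov \cite{ER01} and
Babelon--Talon \cite{BT02} on quantum separation relations, where entries
from different rows commute. In \cite[Section 4.2.1]{CF07} that theorem is
deduced from the inversion theorem.

\begin{Cor}
Let $B$ be a square matrix and $V$ a column such that $(B\;V)$ is Manin and
$\det B$ is left cancellable. If $BH=-V$, then the entries of the column $H$
commute.
\end{Cor}

\PRF Apply Proposition \ref{elim}(b) to
$\left(\begin{smallmatrix}B&V\\1&0\end{smallmatrix}\right)$ with $X=-H$.
Then $S=H$ is a Manin matrix with one column. \BX

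\subsection{Schur complements}\label{schur}

\begin{Th}\label{T2}
Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a Manin
matrix with square blocks $A$ and $D$. If $A$, respectively $D$, is
invertible, then
\[
\det M=\det A\,\det(D-CA^{-1}B),\quad\text{respectively}\quad
\det M=\det D\,\det(A-BD^{-1}C).
\]
The complement $D-CA^{-1}B$ is Manin if $\det A$ is left cancellable, and
$A-BD^{-1}C$ is Manin if $\det D$ is. These conditions are automatic if
$xy=1$ implies $yx=1$ in $\R$.
\end{Th}

\PRF For $A$, take $X=A^{-1}B$ in Proposition \ref{elim}. For $D$, do the
same with $\left(\begin{smallmatrix}D&C\\B&A\end{smallmatrix}\right)$, which
is Manin and has the same determinant as $M$, by facts 1 and 3. The last
assertion is Theorem \ref{T1} for $A$ and $D$. \BX

\section{Spectral properties}\label{spec}

Let $M$ be an $n\times n$ Manin matrix and $t$ a central variable. Write
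$\chi(t)=\det(t-M)=\sum_k h_kt^k$, where $h_k=0$ unless $0\le k\le n$. Over
$\R((t^{-1}))$ the Manin matrix $t-M$ has the inverse
$\sum_{p\ge0}M^pt^{-p-1}$. Border $t-M$ by standard basis vectors and apply
Proposition \ref{elim}(a). The matrix $S$ is the single entry
$((t-M)^{-1})_{ij}$, so
\begin{equation}\label{res}
\chi(t)\sum_{p\ge0}(M^p)_{ij}\,t^{-p-1}
=\det\begin{pmatrix}t-M&-e_j\\ e_i^{\top}&0\end{pmatrix}.
\end{equation}

\subsection{The Cayley--Hamilton theorem}

\begin{Th}\label{T3}
$\sum_{k=0}^n h_kM^k=0$.
\end{Th}

\PRF The right side of (\ref{res}) is a polynomial in $t$, so the
coefficient of $t^{-1}$ on the left vanishes. \BX

\subsection{The Newton identities}

\begin{Th}\label{T4}
$\chi'(t)=\chi(t)\sum_{p\ge0}\Tr(M^p)\,t^{-p-1}$. Equivalently, for every
integer $k$,
\[
k\,h_k=\sum_{p\ge0}h_{k+p}\Tr(M^p).
\]
\end{Th}

\PRF For $i=j$, a nonzero term on the right of (\ref{res}) comes from a
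permutation exchanging $i$ and $n+1$, and the sign of this transposition
cancels the entry $-1$. So the right side is the minor of $t-M$ obtained by
deleting row and column $i$. By the Leibniz rule these minors add up to
$\chi'(t)$. \BX

\begin{Rem}\rm
If $M^{\top}$ is Manin instead, it is also Manin over the opposite algebra
$\R^{op}$. By fact 3, the determinant of $t-M^{\top}$ computed in $\R^{op}$
is the row determinant of $t-M$ in $\R$. For the coefficients $h_k$ of this
row determinant, Theorems \ref{T3} and \ref{T4} therefore give
$\sum_kM^kh_k=0$ and $kh_k=\sum_{p\ge0}\Tr(M^p)h_{k+p}$.
\end{Rem}

\section{Concluding remarks}

We have treated the linear algebra of \cite{CF07}. Its applications to
quantum integrals of motion rely in addition on Talalaev's commutativity
theorem \cite{Ta04}, which is quoted there and which we have not reproved.

Two questions remain. It would be interesting to carry the elimination step
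over to Manin supermatrices, where the product $\Theta$ has no obvious
substitute. We also do not know whether the phenomenon described in the
Appendix can occur for Cartier--Foata matrices, that is, when entries from
different rows commute.

\section{Appendix. An invertible Manin matrix whose inverse is not Manin}

This section is not used above. It shows that the conditions on determinants
in Theorems \ref{T1} and \ref{T2} cannot be dropped.

We recall the form of the {\em diamond lemma} \cite[Theorem 1.2]{Be78} that
we need. Order the words of a free algebra by length and then
lexicographically. Consider rules $W\to f_W$, where $f_W$ is a linear
combination of words smaller than $W$, and no $W$ is a subword of another.
Suppose that whenever two words $W$ overlap, the two ways of rewriting the
overlap can be continued to a common result. Then the words containing no $W$
form a basis of the quotient by the relations $W=f_W$.

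\begin{Prop}\label{cex}
Let $\R$ be the algebra generated by $x,y,u,v,w$ subject to $MN=NM=1$, where
\[
N=\begin{pmatrix}x&y\\u&v\end{pmatrix},\qquad
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}wv&-wy\\-wu&wx\end{pmatrix}.
\]
Then $M$ is a Manin matrix, $N=M^{-1}$ is not, and $\det M=w$ is not left
cancellable.
\end{Prop}

\PRF We have
\[
\begin{pmatrix}da-bc&db-bd\\ac-ca&ad-cb\end{pmatrix}
=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}M=wNM
=\begin{pmatrix}w&0\\0&w\end{pmatrix}.
\]
So $M$ is Manin and $\det M=w$. For the order $x<y<u<v<w$, the eight defining
relations become the rules
\[
\begin{array}{llll}
wvx\to wyu+1,& wvy\to wyv,& wux\to wxu,& wuy\to wxv-1,\\
ywu\to xwv-1,& ywx\to xwy,& vwu\to uwv,& vwx\to uwy+1.
\end{array}
\]
Two left sides can overlap only in $y$ or in $wu$, which gives eight
overlaps. Each reduces both ways, in two steps, to the value shown:
\[
\begin{array}{l|l||l|l}
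wvywu& wyuwv    & ywux& xwyu\\
wvywx& wyuwy+wy & ywuy& xwyv-y\\
wuywu& wxuwv-wu & vwux& uwyu+u\\
wuywx& wxuwy    & vwuy& uwyv
\end{array}
\]
For instance, $(ywu)x\to xwvx-x\to xwyu$ and $y(wux)\to ywxu\to xwyu$.

By the diamond lemma, $ux$ and $xu$ are distinct elements of a basis of $\R$.
So the entries of the first column of $N$ do not commute, and $N$ is not
Manin. On the other hand, $w(ux-xu)=0$. \BX

This answers the question of \cite[Remark 4.3]{CFRS14} in the negative,
already for $q=1$.

\begin{Rem}\rm
With $M$, $N$ as above, consider the Manin matrix
$\left(\begin{smallmatrix}M&-1\\1&t\end{smallmatrix}\right)$ over
$\R((t^{-1}))$. Its diagonal blocks and its Schur complement $t+N$ are
invertible, hence so is the whole matrix. Yet $t+N$ is not Manin. So
invertibility of a Manin matrix and of both its diagonal blocks does not
imply the Manin property of the complements.
\end{Rem}

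\noindent{\small Numbers of statements refer to the arXiv versions.}

\end{document}
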